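\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,xspace}
\newcommand{\awfs}{\textsc{awfs}\xspace}
\newcommand{\M}{\mathcal M}
\newcommand{\LR}{(\mathsf L,\mathsf R)}
\newcommand{\Wk}{\mathbf{Wk}(\mathsf L,\mathsf R)}
\newcommand{\Kl}{\mathbf{Kl}}
\newcommand{\PAlg}{P\text-\mathbf{Alg}}
\newcommand{\two}{\mathbf 2}
\DeclareMathOperator{\Ind}{Ind}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Weak maps and Koszul duality]{Recognising categories of weak maps:\\ algebraic weak factorisation systems and Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
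We characterise the accessible comonads which arise as cofibrant replacement for an algebraic weak factorisation system (\awfs) whose right maps are acyclic fibrations: they are those whose coalgebra structures extend naturally along enough cell attachments. We then study algebras over a dg-operad. Over any commutative ring, we show that freely splitting the chain contractions between algebras produces the tree-indexed $\infty$-morphisms, as anticipated by Bourke and Garner. By contrast, no \awfs whose right maps are quasi-isomorphisms produces the classical $A_\infty$-morphisms, and these cannot even be mapped functorially to its weak maps compatibly with strict maps. In characteristic zero, we show that a Koszul duality whose cooperad has zero differential comes from such an \awfs just when that cooperad is cofree.
\end{abstract}
\maketitle

\section{Introduction}
An algebraic weak factorisation system~\cite{GT,Ga09}, or \awfs, on a category with an initial object has a cofibrant replacement comonad $Q$. The morphisms $QA\to B$ of its Kleisli category are called \emph{weak maps}. They compose strictly, and Bourke and Garner showed in~\cite{BG2} that they are what one gets by freely and coherently giving a section to each right map. Among the morphisms which arise in this way are:
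\begin{enumerate}[(i)]
\item homomorphisms of bicategories and of tricategories~\cite{Ga10};
\item pseudomorphisms of algebras for an accessible $2$-monad~\cite[\S5]{BG2};
\item homotopy-coherent maps of dg-modules~\cite[\S6]{BG2}.
\end{enumerate}
One would like to know whether every reasonable notion of homotopy-coherent morphism is of this kind. In a formal sense it is, since any comonad on a category with finite coproducts is the $Q$ of some \awfs~\cite[\S4]{BG2}. But the right maps of that \awfs include all split epimorphisms, and so have no homotopical meaning. The question has content only if the right maps are asked to be equivalences, as they are in (i)--(iii).

The obvious test case is that of $A_\infty$-morphisms of dg-algebras. The closing paragraph of~\cite{BG2} suggests recovering these from the \awfs whose right maps are algebra maps equipped with a chain contraction, the \emph{$U$-lalis}. It also announces a description, by a dendroidal bar construction, of the corresponding weak maps for any dg-operad; we know of no published account of this. Here we answer the general question and settle the test case.

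Our first main result, Theorem~\ref{thm:rec}, is a recognition principle. Let $K$ be an accessible comonad on a locally presentable category. Call a map a \emph{$K$-extension} if its pushout along an \emph{arbitrary} map into a $K$-coalgebra is naturally a $K$-coalgebra. Then $K$ comes from an \awfs whose right maps are acyclic fibrations just when each generating cofibration is a retract of a $K$-extension. Under a mild hypothesis on monomorphisms, we also characterise when the underlying weak factorisation system can be prescribed exactly.

Our second result, Theorem~\ref{thm:lali}, supplies the announced description. For a reduced dg-operad $P$ over any commutative ring, the comonad of the $U$-lalis is the bar--cobar construction relative to the whole bar cooperad $BP$, and its coalgebras are the conilpotent $BP$-coalgebras. For the associative operad, the weak maps thus have components indexed by planar trees, which is more than an $A_\infty$-morphism provides.

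One might hope to do better with another \awfs. Our third main result, Theorem~\ref{thm:obs}, shows that this is impossible. \emph{For no \awfs on dg-algebras whose right maps are quasi-isomorphisms is there a functor from $A_\infty$-morphisms to weak maps which fixes the strict maps.} This holds over every non-zero commutative ring, and assumes neither accessibility nor any linearity of the \awfs. The proof attaches a cell along a cycle which is invariant under an alternating group, and exploits the fact that short tensors cannot distinguish that group from the symmetric group.

Finally, Theorem~\ref{thm:class} combines these results. In characteristic zero, the $\infty$-morphisms of a Koszul morphism $C\to P$, where $C$ has zero differential, arise from an \awfs for the usual cofibrations and acyclic fibrations just when $C$ is cofree. This excludes $A_\infty$-, $L_\infty$- and $C_\infty$-morphisms, for strict and homotopy algebras alike. For cooperads with non-zero differential we obtain a necessary condition and a sufficient one, but not a classification.

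The tree-indexed morphisms themselves are not new. They go back in topology to Boardman and Vogt~\cite{BV}, and in algebra to the operadic bar--cobar adjunction~\cite{GJ,Fr,LV}; see also~\cite{HS} for strongly homotopy morphisms and~\cite{HM} for dendroidal Koszul duality. A universal property of the associative bar--cobar construction among contractions, of a different kind from ours, is due to Munkholm~\cite{Mu}. The view of coalgebras for an \awfs as cell complexes, which guides Section~\ref{sec:rec}, is developed in~\cite{At}.

\section{Background material}
\subsection{Algebraic weak factorisation systems}\label{sec:awfs}
We follow the terminology of~\cite{BG1,BG2}. The $\mathsf R$-algebras of an \awfs $\LR$ on $\M$ are its \emph{right maps}. They are the vertical arrows of a concrete double category over $\M$, and their retracts form the right class of the underlying weak factorisation system. If $\M$ has an initial object $0$, we write $\epsilon_B\colon QB\to B$ for the free $\mathsf R$-algebra on $0\to B$. A $Q$-coalgebra is then an $\mathsf L$-coalgebra with domain $0$, and we put $\Wk=\Kl(Q)$. We need three facts.
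\begin{enumerate}
\item[(F1)] A concrete double category over $\M$ is that of the right maps of an \awfs just when its category of vertical arrows is strictly monadic over $\M^\two$, and $(p,1)\colon p\to 1$ is a square for each vertical arrow $p$~\cite[Theorem~6]{BG1}.
\item[(F2)] The comultiplication of $Q$ is determined by the fact that $(\Delta_B,1)$ is an $\mathsf R$-algebra map from $\epsilon_B$ to the composite algebra $\epsilon_B\cdot\epsilon_{QB}$~\cite[Lemma~1]{BG1}.
\item[(F3)] The $\mathsf L$-coalgebras also form a double category, in which each $f$ gives a square $(1,f)\colon 1\to f$. Any pushout of an $\mathsf L$-coalgebra has a unique coalgebra structure making the pushout square a coalgebra map, and this map is cocartesian (dual to~\cite[Proposition~8]{BG1}).
\end{enumerate}
For comonads $K$ and $Q$ on $\M$, functors $\Kl(K)\to\Kl(Q)$ under $\M$ correspond to comonad morphisms $Q\to K$~\cite{St}. Each therefore induces a functor over $\M$ from $Q$-coalgebras to $K$-coalgebras.

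\subsection{Bar and cobar constructions}
Fix a commutative ring $k$; complexes are unbounded and homologically graded. An operad $P$ of complexes gives a monad $P(V)=\bigoplus_n P(n)\otimes_{\Sigma_n}V^{\otimes n}$, whose category of algebras $\PAlg$ is locally presentable. The $n$th summand consists of the elements of \emph{length} $n$. We call $P$ \emph{reduced} if $P(0)=0$ and $P(1)=k$. In this case the functor $\Ind$, taking an algebra to its complex of indecomposables, is left adjoint to the trivial algebra functor.

All our cooperads $C$ are reduced. By a \emph{$C$-coalgebra} we mean a conilpotent one, that is, a coalgebra for the comonad $C(-)$ given by the same formula. A twisting morphism $\alpha\colon C\to P$ into a reduced operad induces an adjunction $\Omega_\alpha\dashv B_\alpha$ between $C$-coalgebras and $P$-algebras; see~\cite[Chapter~11]{LV}, and~\cite[\S4]{Fr} for general ground rings. Here $B_\alpha A=C(A)$ and $\Omega_\alpha D=P(D)$ as graded objects. The differential of $\Omega_\alpha D$ is $d_{\mathrm{lin}}+d_\alpha$, where $d_{\mathrm{lin}}$ is induced by the differentials of $P$ and $D$, and $d_\alpha$ is the derivation extending
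\[
\delta\colon D\longrightarrow C(D)\xrightarrow{\ \alpha\ }P(D).
\]
The values of $\delta$ have length at least two, so $\Ind\Omega_\alpha D=D$ as complexes. We write $K_\alpha=\Omega_\alpha B_\alpha$. The maps of $\Kl(K_\alpha)$ are the coalgebra maps $B_\alpha A\to B_\alpha A'$, called \emph{$\infty$-morphisms} relative to $\alpha$.

The universal twisting morphisms are written $\pi\colon BP\to P$ and $\iota\colon C\to\Omega C$. If $P$ is a quadratic operad with Koszul dual cooperad $C$, there is also $\kappa\colon C\to P$, whose image is the module of generators. The classical $\infty$-morphisms of strict and of homotopy $P$-algebras are those relative to $\kappa$ and to $\iota$ respectively.

\begin{Lemma}\label{lem:comonadic}
The functor $\Omega_\alpha$ is comonadic. Thus $K_\alpha$-coalgebras are equivalent to $C$-coalgebras.
\end{Lemma}
\begin{proof}
The composite $\Ind\Omega_\alpha$ is the comonadic forgetful functor to complexes. Hence $\Omega_\alpha$ is conservative, and an $\Omega_\alpha$-split pair has an equaliser which is split in complexes. On graded modules $\Omega_\alpha$ is $P(-)$, so it preserves this equaliser, and Beck's theorem applies.
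\end{proof}

\section{Recognising cofibrant replacement comonads}\label{sec:rec}
\subsection{Extensions}
In this section $\M$ is locally presentable. Given $j\colon X\to Y$ and $u\colon X\to Z$, we write $Z\cup_uY$ for their pushout.

\begin{Defn}
Let $K$ be a comonad on $\M$. A \emph{$K$-extension} is a map $j\colon X\to Y$ together with a $K$-coalgebra structure on $Z\cup_uY$, for each $K$-coalgebra $Z$ and each map $u\colon X\to Z$ of $\M$, such that:
\begin{enumerate}[(i)]
\item the coprojection $Z\to Z\cup_uY$ is a coalgebra map;
\item for each coalgebra map $g\colon Z\to Z'$, the induced $g\cup Y\colon Z\cup_uY\to Z'\cup_{gu}Y$ is a coalgebra map.
\end{enumerate}
\end{Defn}

\begin{Lemma}\label{lem:ext}
Each $\mathsf L$-coalgebra of an \awfs is a $Q$-extension.
\end{Lemma}
\begin{proof}
By (F3), the pushout $j_u\colon Z\to Z\cup_uY$ is an $\mathsf L$-coalgebra, and composing it with $0\to Z$ gives the required structure. Composing the identity square on $0\to Z$ with $(1,j_u)\colon 1_Z\to j_u$ proves (i). For (ii), the square $(g,g\cup Y)\colon j_u\to j_{gu}$ is a coalgebra map because $j\to j_u$ is cocartesian; now compose it with the coalgebra map $(1_0,g)$.
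\end{proof}

Conversely, a $K$-extension $j$ has canonical liftings against each counit $\epsilon_B\colon KB\to B$. Given a square $(u,v)\colon j\to\epsilon_B$, let $r\colon KB\cup_uY\to KB$ be the coalgebra map whose composite with $\epsilon_B$ has components $\epsilon_B$ and $v$. By (i) and cofreeness, $r$ restricts to the identity on $KB$. Its restriction $\ell(u,v)\colon Y\to KB$ is therefore a filler for the square.

\begin{Lemma}\label{lem:nat}
For each coalgebra map $g\colon KB\to KB'$ we have
\[
g\cdot\ell(u,v)=\ell\bigl(gu,\ \epsilon_{B'}\cdot g\cdot\ell(u,v)\bigr).
\]
In particular, $Kf\cdot\ell(u,v)=\ell(Kf\cdot u,fv)$ for each $f\colon B\to B'$.
\end{Lemma}
\begin{proof}
Let $r'$ be the coalgebra map defining the right-hand side. By (ii), both $gr$ and $r'\cdot(g\cup Y)$ are coalgebra maps $KB\cup_uY\to KB'$. They have the same composite with $\epsilon_{B'}$, and so are equal.
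\end{proof}

\subsection{The recognition theorem}
Fix a set $I$ of maps of $\M$. We call the two classes of the weak factorisation system generated by $I$ the \emph{cofibrations} and the \emph{acyclic fibrations}.

\begin{Thm}\label{thm:rec}
Let $K$ be an accessible comonad on $\M$.
\begin{enumerate}[(a)]
\item $K$ is the cofibrant replacement comonad of an \awfs whose right maps are acyclic fibrations just when each map of $I$ is a retract of a $K$-extension.
\item Suppose that cofibrations and coproduct injections are monic. Then $K$ is the cofibrant replacement comonad of an \awfs with underlying weak factorisation system generated by $I$ just when each $KB$ is cofibrant, and each map of $I$ is a retract of a cofibration which is a $K$-extension.
\end{enumerate}
In both cases the \awfs may be chosen accessible.
\end{Thm}
\begin{proof}
If the right maps are acyclic fibrations, then each $i\in I$ lifts against $Ri$, and so is a retract of $Li$. With Lemma~\ref{lem:ext}, this proves necessity in both parts.

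For sufficiency in (a), let $J$ be a set of $K$-extensions having each map of $I$ among its retracts. Consider triples $(p,\lambda,\sigma)$, where $p\colon E\to B$ is a map, $\lambda$ chooses a filler $\lambda(u,v)$ for each square $(u,v)\colon j\to p$ with $j\in J$, and $\sigma\colon KB\to E$ satisfies $p\sigma=\epsilon_B$. They form a category $\mathcal B$, whose morphisms are the squares $(h,f)$ which preserve the fillers and satisfy $h\sigma=\sigma'\cdot Kf$. Both kinds of structure compose. For $p\colon E\to B$ and $q\colon B\to D$ we have
\[
\lambda_{qp}(u,v)=\lambda_p(u,\lambda_q(pu,v))\qquad\text{and}\qquad
\sigma_{qp}=\sigma_p\cdot K\sigma_q\cdot\Delta_D,
\]
the second being Kleisli composition. So the triples form a concrete double category. Call a triple \emph{compatible} if
\begin{equation}\label{eq:comp}
\sigma\cdot\ell(u,v)=\lambda(\sigma u,v)\qquad\text{for all $j\in J$ and $(u,v)\colon j\to\epsilon_B$.}
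\end{equation}
We claim that the compatible triples are the right maps of an \awfs.

Identities are compatible, and $(p,1)\colon p\to 1_B$ is always a morphism of triples. Suppose that $p$ and $q$ are compatible, and put $g=K\sigma_q\cdot\Delta_D$. This is a coalgebra map with $\epsilon_Bg=\sigma_q$, so Lemma~\ref{lem:nat} gives
\[
\sigma_pg\,\ell(u,v)=\sigma_p\,\ell(gu,\sigma_q\ell(u,v))
=\lambda_p(\sigma_pgu,\lambda_q(\sigma_qu,v))=\lambda_{qp}(\sigma_pgu,v).
\]
Thus $qp$ is compatible, and by (F1) it remains to prove monadicity.

Choose a regular cardinal $\nu$ such that $\M$ is locally $\nu$-presentable, $K$ preserves $\nu$-filtered colimits, and the maps of $J$ have $\nu$-presentable domains and codomains. The pairs $(p,\lambda)$ are the algebras for a $\nu$-accessible monad on $\M^\two$ by~\cite{Ga09}, and the pairs $(p,\sigma)$ are so too by~\cite[\S4.1]{BG2}. Hence $\mathcal B$ is strictly monadic over $\M^\two$ for a $\nu$-accessible monad~\cite[\S27]{Ke}, and is locally presentable.

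By Lemma~\ref{lem:nat}, a morphism $(h,f)$ of $\mathcal B$ carries the two sides of~\eqref{eq:comp} at $(u,v)$ to the two sides at $(Kf\cdot u,fv)$. So compatible triples are closed under limits. They are closed under $\nu$-filtered colimits, since each instance of~\eqref{eq:comp} in the colimit comes from some stage. They are also closed under quotients $(h,f)$ which split in $\M^\two$: if $fs=1$, the instance $(u,v)$ comes from $(Ks\cdot u,sv)$. The first two properties make them reflective in $\mathcal B$~\cite[Theorem~2.48]{AR}, and the third then gives strict monadicity by Beck's theorem. So we have an accessible \awfs. Its right maps lift against $J$, and hence against $I$.

We now compute its comonad. The triple $(\epsilon_B,\ell,1_{KB})$ is compatible. Given a compatible $(p,\lambda,\sigma)$ with codomain $B'$ and a map $f\colon B\to B'$, any morphism $(h,f)$ from the former to the latter must have $h=\sigma\cdot Kf$. This $h$ does preserve fillers, by Lemma~\ref{lem:nat} and~\eqref{eq:comp}. So $(\epsilon_B,\ell,1)$ is free on $0\to B$, and $Q=K$ as copointed functors. The composite triple on $\epsilon_B\cdot\epsilon_{KB}$ has $\sigma=\Delta_B$, so that the comultiplications agree by (F2).

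For (b), choose $J$ to consist of cofibrations. We must show that each acyclic fibration $p\colon E\to B$ is a retract of a right map. As $KB$ is cofibrant, there is $s\colon KB\to E$ with $ps=\epsilon_B$. Factor $E+KB\to1$ as a cofibration $\langle m,n\rangle\colon E+KB\to N$ followed by an acyclic fibration. The composite $p'\colon E\times N\to E\to B$ is an acyclic fibration, of which $p$ is a retract via $(1,m)$. The map $\sigma=(s,n)$ is monic and satisfies $p'\sigma=\epsilon_B$. We may therefore use~\eqref{eq:comp} to define $\lambda$ on those squares whose top factors through $\sigma$, and choose it arbitrarily on the others. This makes $p'$ a right map.
\end{proof}

\begin{Ex}
Normal pseudofunctors between $2$-categories are the Kleisli maps of an accessible comonad, whose coalgebras are the $2$-categories with underlying category free on a reflexive graph. It is noted in~\cite{Ca} that this is not the comonad produced by the small object argument from the generating cofibrations of~\cite{La}. However, those cofibrations adjoin an object, adjoin a $1$-cell, or leave the underlying category unchanged, and so are extensions for it. Hence normal pseudofunctors are the weak maps of an \awfs whose right maps are acyclic fibrations.
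\end{Ex}

\section{Lalis of algebras over a dg-operad}\label{sec:lali}
\subsection{The free $U$-lali}
Let $P$ be a dg-operad. A \emph{$U$-lali} is a map $p\colon E\to A$ of $P$-algebras, together with a chain map $q\colon A\to E$ and a linear map $\xi\colon E\to E$ of degree one, such that
\[
pq=1,\qquad d\xi+\xi d=1-qp,\qquad p\xi=0,\quad\xi q=0,\quad\xi\xi=0.
\]
Morphisms are squares of algebra maps commuting with $q$ and $\xi$. The composite of $(p',q',\xi')$ followed by $(p,q,\xi)$ is $(pp',q'q,\xi'+q'\xi p')$. These are the right maps of an \awfs on $\PAlg$, obtained by projectively lifting the accessible \awfs for homological lalis~\cite[\S2.4, \S6.2]{BG2}. Throughout this section, $Q$ denotes its comonad.

Assume that the unit of $P$ splits as a map of graded modules, so that $P(V)=V\oplus\bar P(V)$ for graded $V$. This holds for reduced operads, and also for the unital associative and commutative ones. Given an algebra $A$, and writing $s$ for suspension, put
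\[
V_{-1}=0,\qquad V_n=A\oplus s\bar P(V_{n-1}),\qquad V=\textstyle\bigcup_nV_n,
\]
the transition maps being split monomorphisms. Then $V=A\oplus s\bar P(V)$. Let $q$ be the inclusion of $A$ in $V\subset P(V)$. Let $\xi\colon P(V)\to P(V)$ vanish on $V$ and send $x\in\bar P(V)$ to the generator $sx$. Let $p\colon P(V)\to A$ be the map of graded algebras with $pq=1$ and $p\xi=0$. Finally, define a derivation $d$ of $P(V_n)$, extending the differential of $P$, by the recursion
\begin{equation}\label{eq:d}
d(qa)=q(da),\qquad d(\xi x)=x-qpx-\xi dx\quad\text{for $x\in\bar P(V_{n-1})$.}
\end{equation}

\begin{Prop}\label{prop:free}
These data exhibit $P(V)$ as $QA$.
\end{Prop}
\begin{proof}
From~\eqref{eq:d} we see that $pd=dp$ on generators, and so everywhere. The identity $d\xi+\xi d=1-qp$ holds on $\bar P(V)$ by definition. On $qa$ both sides vanish, and on $\xi x$ both give $\xi x$. Since $d$ commutes with $qp$, it follows that $d^2$ commutes with $\xi$. But $d^2$ is a derivation with $d^2q=0$, so it vanishes on each $P(V_n)$ by induction. Thus $(p,q,\xi)$ is a $U$-lali.

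Now take a $U$-lali $(g,r,\zeta)\colon E\to A'$ and an algebra map $f\colon A\to A'$. A morphism $(h,f)$ must satisfy $hq=rf$, and $h\xi x=\zeta hx$ for $x\in\bar P(V)$. By recursion, these equations define a unique map $h$ of graded algebras. On generators we have $gh=fp$ and $\zeta h=0=h\xi$, so that $gh=fp$ and $\zeta h=h\xi$ throughout. If $dhx=hdx$, then
\[
dh\xi x=d\zeta hx=hx-rghx-\zeta dhx=h(x-qpx-\xi dx)=hd\xi x,
\]
so $h$ is a chain map by induction.
\end{proof}

The generators $V$ of $QA$ form the kernel of $\xi$, and each satisfies
\begin{equation}\label{eq:gen}
v=qpv+\xi dv.
\end{equation}
The maps $Qf$ preserve generators. So does $\Delta\colon QA\to QQA$: using primes for the structure of $QQA$, we have by (F2) that $\Delta q=q'q$ and $\Delta\xi=\xi'\Delta+q'\xi$.

Moreover, an algebra map $h\colon QA\to QA'$ which preserves generators is determined by $ph$. Indeed, for $v\in V_n$ we have $hv=qphv+\xi h\,dv$. Here $dv\in V_n\oplus\bar P(V_{n-1})$ and $\xi h$ kills $V_n$, so that induction applies.

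\subsection{Weak maps as $\infty$-morphisms}
We can now compare $Q$ with the bar--cobar construction.

\begin{Thm}\label{thm:lali}
For a reduced dg-operad $P$ over any commutative ring, the cofibrant replacement comonad of the $U$-lalis is isomorphic to $K_\pi$. Its weak maps are thus the $\infty$-morphisms relative to $\pi\colon BP\to P$, and its coalgebras are equivalent to $BP$-coalgebras.
\end{Thm}
\begin{proof}
The module $B_\pi A$ is a sum over trees, with vertices labelled in $s\bar P$ and leaves in $A$. The map $\delta\colon B_\pi A\to\bar P(B_\pi A)$ vanishes on the summand $A$, and on the complementary summand it is the isomorphism which detaches the root vertex. Let $q$ include $A$ in $K_\pi A$, let $p$ be the counit, and let $\xi$ be zero on generators and the inverse of this isomorphism on decomposables.

For a generator $w$ we have $\xi dw=\xi\delta w=w-qpw$. For a decomposable $x$ we have $d\xi x=x+w$ with $w$ a generator. Applying $d$ and $p$ gives $dx=-dw$ and $px=-pw$, whence
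\[
d\xi x+\xi dx=x+w-(w-qpw)=x-qpx.
\]
So $(p,q,\xi)$ is a $U$-lali, naturally in $A$. The induced map $QA\to K_\pi A$ sends $V_n$ isomorphically onto the sum over trees of height at most $n$, and so is invertible. Under this identification, both comultiplications are generator-preserving sections of $\epsilon_{QA}$, and so they agree. The last assertion is Lemma~\ref{lem:comonadic}.
\end{proof}

By~\cite[\S3.2, \S3.4]{BG2}, it follows that these $\infty$-morphisms are obtained from strict maps by freely splitting the $U$-lalis, and that they are equally the equivalence classes of spans whose left leg is a $U$-lali.

\begin{Ex}
For the associative operad, write $[x_1,\dots,x_n]$ for $\xi(x_1\cdots x_n)$, omitting $q$ inside brackets. For cycles $a,b,c\in A$ of degree zero, \eqref{eq:d} gives
\begin{gather*}
d[a,b]=qa\cdot qb-q(ab),\qquad d[a,b,c]=qa\cdot qb\cdot qc-q(abc),\\
d[[a,b],c]=[a,b]\cdot qc-[a,b,c]+[ab,c].
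\end{gather*}
A weak map thus has a ternary component of degree one and two of degree two, whereas an $A_\infty$-morphism has just one, of degree two.
\end{Ex}

\section{The obstruction for $A_\infty$-morphisms}\label{sec:obs}
In this section $k$ is again arbitrary and $P$ is reduced. Say that a twisting morphism $\alpha\colon C\to P$ is \emph{full} if, for each $n\geqslant2$, every cycle of $P(n)$ lies in $\alpha C(n)+dP(n)$. Thus $\pi$ is full, while $\kappa$ is almost never so. Our aim is to prove:

\begin{Thm}\label{thm:obs}
Let $\LR$ be an \awfs on $\PAlg$ whose right maps are quasi-isomorphisms. If there is a functor $\Kl(K_\alpha)\to\Wk$ under $\PAlg$, then $\alpha$ is full.
\end{Thm}

By Lemma~\ref{lem:ext}, such a functor would let us kill cycles in cobar constructions by attaching a fixed family of cells. There is no difficulty in killing any single cycle, since auxiliary cells can break a long word into short ones. The difficulty is that the new cells must be fixed by every symmetry of the cycle.

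\subsection{Alternating cycles}
Fix a twisting morphism $\beta\colon C\to P$ and a cycle $\theta\in P(n)$, where $n\geqslant2$. Suppose given a $C$-coalgebra $D_1$, a cycle $a\in\Omega_\beta D_1$ of degree zero, and a chain map $\tau\colon D_1\to k$ sending the length one part of $a$ to $1$.

Put $S=\{0,\dots,n\}$ and $T=\{1,\dots,n\}\times S$. Let $\Sigma$ be the symmetric group of $S$ and $G$ its alternating subgroup. Then $\Sigma$ acts on the coalgebra $D=\bigoplus_TD_1$ by permuting summands. Writing $a_{i,s}$ for the copies of $a$, we have a $G$-invariant cycle
\begin{equation}\label{eq:z}
z=\sum_{g\in G}\theta(a_{1,g1},\dots,a_{n,gn})\in\Omega_\beta D.
\end{equation}

\begin{Lemma}\label{lem:alt}
Let $D\to D'$ be a $G$-equivariant map of $C$-coalgebras which, as a map of complexes with $G$-action, is an inclusion $D\to D\oplus W$ with $G$ acting trivially on $W$. If $z=db$ for some $G$-invariant $b\in\Omega_\beta D'$, then $\theta\in\beta C(n)+dP(n)$.
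\end{Lemma}
\begin{proof}
Let $\Sigma$ act trivially on $W$. This extends the action of $G$ on the graded algebra $P(D\oplus W)$ to $\Sigma$, though the extended action need not commute with $d$. Write $P_{i,j}$ for the summand with $i$ letters from $D$ and $j$ from $W$, and use the same subscripts for components. We first claim that
\begin{equation}\label{eq:inv}
\text{if $i<n$, every $G$-invariant element of $P_{i,j}$ is $\Sigma$-invariant.}
\end{equation}
Indeed, decompose such an element as $u=\sum u_A$, according to the set $A\subset S$ of indices occurring in its letters from $D$. Each $A$ omits at least two points of $S$, so any $\sigma\in\Sigma$ agrees on $A$ with some $g\in G$. Thus $\sigma u_A=gu_A=u_{gA}=u_{\sigma A}$, as required.

Now $d_{\mathrm{lin}}$ preserves the bigrading, while $d_\beta$ replaces a single letter by its image under $\delta$, and $\delta D\subset P(D)$. The $(n,0)$-component of $z=db$ is therefore
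\begin{equation}\label{eq:db}
z_{n,0}=d_{\mathrm{lin}}b_{n,0}+(\delta b_{0,1})_{n,0}
+\sum_{0<i<n}(d_\beta b_{i,0})_{n,0}+\sum_{0<i<n}(d_\beta b_{i,1})_{n,0}.
\end{equation}
The components of $b$ in the two sums are $\Sigma$-invariant by~\eqref{eq:inv}. So the first sum is $\Sigma$-invariant, because $d_\beta$ is $\Sigma$-equivariant on $P(D)$. The $i$th term of the second is obtained by replacing the letter $w\in W$ by $(\delta w)_{n-i,0}$. This element is $G$-invariant since $w$ is, and so is $\Sigma$-invariant by~\eqref{eq:inv}. Hence the second sum is $\Sigma$-invariant too.

Let $M=P(n)/(\beta C(n)+dP(n))$, with zero differential. The quotient map and $\tau$ induce a $\Sigma$-equivariant map
\[
\Phi\colon P_{n,0}=P(n)\otimes_{\Sigma_n}D^{\otimes n}\longrightarrow M\otimes_{\Sigma_n}(k^T)^{\otimes n},
\]
which kills the first two terms on the right of~\eqref{eq:db}. Writing $e_t$ for the basis of $k^T$, we conclude that
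\[
\Phi(z_{n,0})=\sum_{g\in G}[\theta]\otimes e_{1,g1}\otimes\dots\otimes e_{n,gn}
\]
is $\Sigma$-invariant. The codomain of $\Phi$ has a direct summand $M$ for each $n$-element subset of $T$. The component of this sum at $\{(1,1),\dots,(n,n)\}$ is $[\theta]$. Its component at $\{(1,\sigma1),\dots,(n,\sigma n)\}$ is zero for odd $\sigma$, since a permutation of $S$ is determined by its values on $1,\dots,n$. Therefore $[\theta]=0$.
\end{proof}

\subsection{Attaching a cell}
\begin{proof}[Proof of Theorem~\ref{thm:obs}]
By Section~\ref{sec:awfs} and Lemma~\ref{lem:comonadic}, the hypothesis presents each $Q$-coalgebra as the cobar construction of a $C$-coalgebra, functorially in $Q$-coalgebra maps. This functor preserves coproducts, since on both sides they are created in $\PAlg$.

Write $F_m$ for the free algebra on a cycle $x$ of degree $m$. We have $QF_0=\Omega_\alpha D_1$ for some $D_1$. Since $\epsilon\colon QF_0\to F_0$ is a quasi-isomorphism, there is a cycle $a$ with $\epsilon a$ homologous to $x$. The chain map $\tau=\Ind\epsilon\colon D_1\to k$ sends the length one part of $a$ to $1$. Given a cycle $\theta\in P(n)$ of degree $m$, we may thus form the cycle $z$ of~\eqref{eq:z} in the $Q$-coalgebra $X=\coprod_TQF_0=\Omega_\alpha D$.

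Factor $F_m\to0$ as an $\mathsf L$-coalgebra $j\colon F_m\to Y$ followed by a right map. Then $Y$ is acyclic, so $jx=dy$ for some $y\in Y$. Regard $z$ as a map $F_m\to X$, and form $X'=X\cup_zY$. By Lemma~\ref{lem:ext}, $X\to X'$ is a map of $Q$-coalgebras. As $z$ is $G$-invariant, the same lemma shows that $G$ acts on $X'$ by $Q$-coalgebra automorphisms fixing the image of $Y$ pointwise. So $X\to X'$ is the image under $\Omega_\alpha$ of a $G$-equivariant map $D\to D'$, and $z$ is the boundary of a $G$-invariant element $b$, the image of $y$.

Finally, $\Ind$ preserves pushouts, and sends $z\colon F_m\to X$ to zero because $n\geqslant2$. Thus $D'=\Ind X'=D\oplus W$ as complexes with $G$-action, where $W$ is the cokernel of $\Ind j$ with trivial action. Lemma~\ref{lem:alt} now applies.
\end{proof}

\begin{Cor}\label{cor:ainf}
Let $k\neq0$, and let $\M$ be the category of non-unital dg-algebras, of $A_\infty$-algebras, or of unital dg-algebras, with strict maps. If the right maps of an \awfs on $\M$ are quasi-isomorphisms, then there is no functor under $\M$ from the category of $A_\infty$-morphisms (strictly unital in the last case) to its category of weak maps.
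\end{Cor}
\begin{proof}
For the associative operad, $\kappa$ and the differential both vanish in arity three, so $\kappa$ is not full. For the $A_\infty$-operad $\Omega C$, the projection to the associative operad kills $\iota C(3)$ and all boundaries, but not the cycle $m_2\circ_1m_2$; so $\iota$ is not full.

In the unital case, slice over $k$. Augmented algebras are equivalent to non-unital ones, and the strictly unital $A_\infty$-morphisms over $k$ correspond to the $A_\infty$-morphisms of augmentation ideals. The \awfs induces one on the slice with the same factorisations, whose weak maps are the weak maps over $k$. We are thus reduced to the first case.
\end{proof}

\begin{Rk}
For the $U$-lalis there is a functor in the opposite direction, $\Kl(K_\pi)\to\Kl(K_\alpha)$, induced by the cooperad map $C\to BP$ which classifies $\alpha$. Moreover, over a field each individual $A_\infty$-morphism can be represented by a weak map, by lifting $QA\to A$ through $K_\kappa A\to A$. Corollary~\ref{cor:ainf} says that representatives cannot be chosen compatibly with composition and with strict maps.
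\end{Rk}

\section{Koszul dualities in characteristic zero}
Now let $k$ be a field of characteristic zero, and let all operads be reduced. A twisting morphism $\alpha\colon C\to P$ is \emph{Koszul} if the induced map $\Omega C\to P$ is a quasi-isomorphism; both $\iota$ and $\pi$ are Koszul~\cite[\S6.6]{LV}. The \emph{standard} weak factorisation system on $\PAlg$ is generated by the maps $i_m\colon F_m\to F_m\langle y\rangle$ which freely adjoin an element $y$ with $dy=x$. Its right class consists of the surjective quasi-isomorphisms.

\begin{Lemma}\label{lem:he}
If $\alpha$ is Koszul, then the induced chain map $\Omega_\iota D\to\Omega_\alpha D$ is a homotopy equivalence, with inverse and homotopies natural in the $C$-coalgebra $D$.
\end{Lemma}
\begin{proof}
This is the usual perturbation argument. The cone $N$ of $\Omega C\to P$ is acyclic, and so has an equivariant contraction $h$. The cone of our map is $N(D)$, with differential $d=d_{\mathrm{lin}}+d'$ where $d'$ increases length. So $u=dh+hd=1+d'h+hd'$ is a natural chain endomorphism of it.

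Let $D_{\leqslant r}$ consist of the elements whose coaction has length at most $r$. This filtration is exhaustive, with $D_{\leqslant0}=0$, and by coassociativity the coaction preserves it when tensors are given the total filtration. Thus $h$ and $d'$ preserve the total filtration of $N(D)$. Since length is bounded by filtration degree, $u-1$ is locally nilpotent. So $u$ is invertible, and $hu^{-1}$ is a natural contraction of the cone.
\end{proof}

\subsection{Bar cooperads}
The recognition theorem lets us pass from $\pi$ to every other Koszul morphism with the same domain.

\begin{Prop}\label{prop:bar}
Let $C=BP'$ for some operad $P'$, and let $\alpha\colon C\to P$ be Koszul. Then $K_\alpha$ is the cofibrant replacement comonad of an \awfs on $\PAlg$ whose underlying weak factorisation system is the standard one.
\end{Prop}
\begin{proof}
We verify the conditions of Theorem~\ref{thm:rec}(b). The comonad $K_\alpha$ is finitary. As $P(0)=0$, coproduct injections and relative cell complexes are split monic on underlying graded algebras, so the hypothesis on monomorphisms holds. Filtering $B_\alpha A$ by length presents $K_\alpha A$ as a sequence of pushouts of free maps on monomorphisms of complexes, so it is cofibrant. It remains to make each $i_m$ into a $K_\alpha$-extension.

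First we do so explicitly for the comonad $Q=K_\pi$ on $P'$-algebras. Given a $Q$-coalgebra $(X,\gamma)$ and a cycle $z'\in X$, adjoin $y$ with $dy=z'$, and extend $\gamma$ by
\begin{equation}\label{eq:gamma}
\gamma y=qy+\xi\gamma z'.
\end{equation}
Then $d\gamma y=\gamma z'$ and $p\gamma y=y$. The elements $Q\gamma(\gamma y)$ and $\Delta(\gamma y)$ are generators with the same differential and the same image $\gamma y$ under the counit, so they are equal by~\eqref{eq:gen}. Thus $X\langle y\rangle$ is a $Q$-coalgebra, naturally in $(X,z')$.

By Theorem~\ref{thm:lali}, we may write $X\to X\langle y\rangle$ as $\Omega_\pi D\to\Omega_\pi D'$. On $\Omega_\pi D'$ the map $\gamma$ is injective and preserves length, and it restricts on $D'$ to the coaction. So~\eqref{eq:gamma} shows that $y\in D'$, whence $D'=D\oplus ky$ by passing to indecomposables. It also shows that the coaction of $y$ lies in $y+C(D)$. The differential of $y$ in $D'$ is the length one part of $z'$, and so lies in $D$.

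Now let $D$ be a $C$-coalgebra and $z\in\Omega_\alpha D$ a cycle of degree $m$. Write $\varphi\colon\Omega_\iota\to\Omega_\alpha$ and $\psi\colon\Omega_\iota\to\Omega_\pi$ for the maps of Lemma~\ref{lem:he}, and $\varphi'$, $\psi'$ for their natural homotopy inverses. Form $D'$ as above from $z'=\psi\varphi'z$. The boundary $e$ of $y$ in $\Omega_\iota D'$ lies in $\Omega_\iota D$, and $\psi e=z'$. Writing $\sim$ for homology through an element natural in $(D,z)$, we have
\[
\varphi e\sim\varphi\psi'\psi e=\varphi\psi'\psi\varphi'z\sim\varphi\varphi'z\sim z.
\]
So $\varphi e-z=dt$ for a natural $t\in\Omega_\alpha D$. Then $\Omega_\alpha D'$ is freely generated over $\Omega_\alpha D$ by $y-t$, whose boundary is $z$. This identifies it, naturally in $(D,z)$, with the pushout of $i_m$ along $z$, as required.
\end{proof}

In particular, the $\infty$-morphisms of algebras over the resolution $\Omega BP'$ of any operad $P'$ are the weak maps of an \awfs with the standard classes.

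\subsection{The classification}
For cooperads with zero differential there are no further examples.

\begin{Thm}\label{thm:class}
Let $\alpha\colon C\to P$ be a Koszul morphism, where $C$ has zero differential. The following are equivalent:
\begin{enumerate}[(i)]
\item $K_\alpha$ is the cofibrant replacement comonad of an \awfs whose underlying weak factorisation system is the standard one;
\item there is a functor $\Kl(K_\alpha)\to\Wk$ under $\PAlg$, for some \awfs whose right maps are quasi-isomorphisms;
\item $C$ is a cofree conilpotent cooperad.
\end{enumerate}
\end{Thm}
\begin{proof}
Clearly (i) implies (ii). A cofree cooperad with zero differential is the bar construction of an operad with trivial composition, so (iii) implies (i) by Proposition~\ref{prop:bar}.

Assume (ii). We first show that $\iota\colon C\to\Omega C$ is full. Take $D_1$, $a$ and $\tau$ as in the proof of Theorem~\ref{thm:obs}. By Lemma~\ref{lem:he} there is a cycle $\tilde a\in\Omega_\iota D_1$ whose image under $\varphi\colon\Omega_\iota\to\Omega_\alpha$ is homologous to $a$, and we may replace $a$ by this image. Given a cycle $\theta\in\Omega C(n)$, form $\tilde z\in\Omega_\iota D$ from $\theta$ and $\tilde a$ as in~\eqref{eq:z}. The proof of Theorem~\ref{thm:obs}, applied to $z=\varphi\tilde z$, gives $D'=D\oplus W$ and a $G$-invariant $b\in\Omega_\alpha D'$ with $db=\varphi\tilde z$. The homotopy inverse and homotopies of Lemma~\ref{lem:he} are natural, and so $G$-equivariant. Hence $\tilde z$ bounds a $G$-invariant element of $\Omega_\iota D'$, and Lemma~\ref{lem:alt} with $\beta=\iota$ proves fullness.

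Since $C$ has zero differential, the differential of $\Omega C$ raises the number of vertices by exactly one. Fullness thus implies that every cycle with two vertices is the boundary of an element with one. Let $E$ consist of the primitives of $C$ in arities at least two, and let $F$ be the cofree conilpotent cooperad on $E$. An equivariant retraction onto $E$ induces a map $C\to F$, which is injective because it is so on primitives. Suppose it is not surjective, and choose $t\in F\setminus C$ of least arity. The boundary of $t$ in $\Omega F$ has two vertices, each of smaller arity, and so is a cycle of $\Omega C$. It is therefore also the boundary of some $c\in C$. Then $t-c$ is primitive in $F$, so lies in $E\subset C$, a contradiction.
\end{proof}

\begin{Ex}
Let $P$ be a Koszul quadratic operad. Its Koszul dual cooperad is cofree just when all composites of generating operations of $P$ vanish. Outside of this case, the classical $\infty$-morphisms of $P$-algebras, and those of homotopy $P$-algebras, fail each of the conditions of Theorem~\ref{thm:class}. This applies in particular to the associative, commutative, Lie, Poisson and Gerstenhaber operads.
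\end{Ex}

\end{document}
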